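\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\title[Zeta integrals and homological theta lifting]{Zeta integrals and homological theta lifting:\\ a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Chen--Li--Long--Tang--Zou on the type II theta lift of a representation whose Godement--Jacquet L-function has no pole at the critical point. Working with the zeta integrals themselves, we show that the matrices of non-maximal rank contribute nothing in any homological degree. The proof, including that of the irreducibility statement, uses neither Howe duality nor any classification of representations. The same tools give short proofs of their other two main results, on the lifts of characters and on the projectivity of the Weil representation.
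\end{abstract}

\maketitle

\section{Introduction and main results}

The coinvariants of a space of functions are usually computed orbit by orbit, and the difficulty is to control the small orbits. For general linear groups acting on matrices, this control comes from an L-function.

Let $F$ be a non-Archimedean local field of characteristic zero, and let $n,m\geq 1$. The groups $G_n=\GL_n(F)$ and $H_m=\GL_m(F)$ act on the left and on the right of the space $M_{n,m}$ of $n\times m$ matrices. Put $\nu=|\det|$. The Weil representation $\omega_{n,m}$ is the Schwartz space $\cS(M_{n,m})$ with the action
\[
 (\omega_{n,m}(g,h)\varphi)(X)=\nu(g)^{-m/2}\nu(h)^{n/2}\varphi(g^{-1}Xh).
\]
To an irreducible representation $\pi$ of $G_n$ one attaches its big theta lift $\Theta_{n,m}(\pi)=(\omega_{n,m}\otimes\pi^\vee)_{G_n}$ and the spaces $\Ext^i_{G_n}(\omega_{n,m},\pi)_{sm}$, where $sm$ denotes $H_m$-smooth vectors. Throughout,
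\[
 r=m-n,\qquad s_0=\frac{1+m-n}{2}.
\]

\subsection{Earlier approaches}

M\'inguez \cite{Min} proved Howe duality for these pairs. Adams--Prasad--Savin \cite{APS} introduced the Ext spaces and computed their Euler--Poincar\'e characteristic. Fang--Sun--Xue \cite{FSX} found, for $n=m$, that the singular matrices do not contribute to $\Theta_{n,n}(\pi)$ if $L(s,\pi)$ is holomorphic at $s_0$. Combining these methods, Chen--Li--Long--Tang--Zou \cite[Thms. 1.4, 1.7, 1.8, 1.10]{CLLTZ} proved the three theorems stated below. The statements are theirs, and our contribution lies in the proofs.

Their proof of Theorem \ref{T:I} obtains the Ext-vanishing from the Langlands classification, Kudla's filtration and dimension shifting. It then determines $\Theta_{n,m}(\pi)$ using the Euler--Poincar\'e formula, Howe duality and a theorem of Lapid--M\'inguez \cite{LM} on socles.

Some shortcuts are known. Geng--Wu \cite{GW}, in proving the Archimedean analogue, obtain the formula for $\Theta_{n,m}(\pi)$ from zeta integrals and Howe duality alone. They keep the dimension shifting for the Ext-vanishing, and deduce irreducibility from a multiplicity one theorem, whose non-Archimedean version is due to Wu \cite{Wu}. In \cite[Rmk. 4.5]{CLLTZ} the matrices of small rank are handled in degree zero through the Jacquet modules of a costandard module. Droschl \cite[\S4]{Dro} treats costandard modules in equal rank, in all degrees, by combining Kudla's filtration with a comparison of cuspidal supports on the rank filtration. These last two arguments rest on the theory of segments, the geometric lemma and second adjointness.

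\subsection{Main result I: lifts in the absence of a pole}

\begin{Thm}\label{T:I}
Let $n\leq m$ and let $\pi$ be an irreducible representation of $G_n$. If $L(s,\pi)$ or $L(s,\pi^\vee)$ is holomorphic at $s_0$, then $\Ext^i_{G_n}(\omega_{n,m},\pi)_{sm}=0$ for all $i>0$, and $\Theta_{n,m}(\pi)$ is the finite length representation
\[
 \Theta_{n,m}(\pi)\simeq
 \begin{cases}
  \one_{r}\times\pi^\vee&\text{if $L(s,\pi)$ is holomorphic at $s_0$},\\
  \pi^\vee\times\one_{r}&\text{if $L(s,\pi^\vee)$ is holomorphic at $s_0$}.
 \end{cases}
\]
If both are holomorphic at $s_0$, then $\Theta_{n,m}(\pi)$ is irreducible.
\end{Thm}

Our proof has two steps. First, the zeta integrals of a Jacquet module are images of zeta integrals of the original representation, so the absence of a pole passes to Jacquet modules. Second, the distribution $\psi(\tr g)$ defines a central operator which is itself a zeta integral, and which has a pole on the trivial representation. A representation without a pole therefore has no homology.

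By Shapiro's lemma, the matrices of rank less than $n$ then contribute nothing in any degree (Proposition \ref{P:boundary}). This gives the Ext-vanishing and the formula for $\Theta_{n,m}(\pi)$ together. The same proposition, applied to $H_m$, gives the irreducibility.

Apart from formal homological algebra and basic properties of parabolic induction, the first two assertions use only that $L(s,\pi)^{-1}$ is a common denominator of the zeta integrals. The third also uses the multiplicativity of L-functions under parabolic induction and the L-function of the trivial representation. None of the tools listed in the previous subsection is needed, except for the rank filtration and the zeta integral. We do not use the functional equation either.

\subsection{Main result II: lifts of characters}

For $0\leq k\leq m$, consider the representation
\[
 D_k=\nu_{m-k}^{(n-k)/2}\times\nu_k^{(m-n-k)/2}
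\]
of $H_m$, where a subscript on $\nu$ indicates the size of the group.

\begin{Thm}\label{T:II}
Let $\eta$ be a character of $G_n$ and put $E^i=\Ext^i_{G_n}(\omega_{n,m},\eta)_{sm}$.
\begin{enumerate}
\item Let $n\leq m$. Both $L(s,\eta)$ and $L(s,\eta^\vee)$ have a pole at $s_0$ exactly when $\eta=\nu^{k-m/2}$ for an integer $k$ with $r+1\leq k\leq n-1$. In that case $\Theta_{n,m}(\eta)\simeq D_k$ is reducible, $E^0\simeq D_k^\vee$, $E^1$ is the unique irreducible quotient of $D_k^\vee$, and $E^i=0$ for $i\geq2$.
\item Let $n>m$. All $E^i$ vanish unless $\eta=\nu^{k-m/2}$ for an integer $k$ with $0\leq k\leq m$. In that case $\Theta_{n,m}(\eta)\simeq D_k$ is irreducible, $E^0\simeq E^1\simeq D_k^\vee$, and $E^i=0$ for $i\geq 2$.
\end{enumerate}
\end{Thm}

We use the same long exact sequence as \cite{CLLTZ}. The essential point is that one map in it vanishes. This is proved there by an induction on Jacquet modules; see also Xue \cite{Xue} for $n=m=2$ and Wu \cite{Wu} for Speh representations. Here it follows from evaluating the map on one vector.

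\subsection{Main result III: projectivity}

\begin{Thm}\label{T:III}
As a representation of $G_n$, $\omega_{n,m}$ is projective if and only if $m\geq 2n-1$.
\end{Thm}

As in \cite{CLLTZ}, a criterion of Chan--Savin \cite{CS} reduces this to an Ext-vanishing statement. We deduce that statement from Proposition \ref{P:boundary} and the pigeonhole principle, without induction. Unlike Theorem \ref{T:I}, Theorems \ref{T:II} and \ref{T:III} use standard results of Zelevinsky \cite{Zel}.

\subsection*{Organization of the paper}

Section \ref{S:back} recalls homology and zeta integrals, and Section \ref{S:Weil} collects elementary facts on $\cS(M_{n,m})$. The three theorems are proved in Sections \ref{S:I}, \ref{S:II} and \ref{S:III}.

\subsection*{Notations and conventions}

\begin{itemize}
\item Representations are smooth and complex. We write $\times$ for normalized induction from block upper triangular subgroups, and $\one_k$ for the trivial representation of $G_k$.
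\item The ring of integers of $F$ is $\cO$, with uniformizer $\varpi$ and residue field of order $q$. We define $\deg g$ by $\nu(g)=q^{-\deg g}$.
\item Haar measures give volume $1$ to $\GL_k(\cO)$ on $G_k$, and to $M_{k,l}(\cO)$ on $M_{k,l}$. The symbol $\vol$ refers to the latter measure.
\item We fix a character $\psi$ of $F$ with conductor $\cO$. For $\varphi\in\cS(M_{k,l})$ and $Y\in M_{l,k}$, we put $\widehat\varphi(Y)=\int\varphi(X)\psi(\tr XY)\,dX$.
\item If $G$ acts on an $\ell$-space $\mathcal Y$, it acts on $\cS(\mathcal Y)$ by $(g\varphi)(y)=\varphi(g^{-1}y)$, with no twist. The characteristic function of a set $C$ is $1_C$.
\end{itemize}

\section{Some backgrounds}\label{S:back}

\subsection{Derived functors of coinvariants}

Let $G$ be a reductive group over $F$. For representations $A$ and $V$ of $G$, let $\Tor^G_i(A,V)$ denote the left derived functors of $(A\otimes V)_G$. They commute with direct sums and filtered colimits. There is an isomorphism
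\begin{equation}\label{E:regular}
 (\cS(G)\otimes V)_G\simeq V,\qquad f\otimes v\longmapsto\int_G f(g)\,g^{-1}v\,dg.
\end{equation}
So $\Tor$ can be computed by resolving either variable by direct sums of copies of $\cS(G)$. Dualizing such a resolution of $V$ gives
\[
 \Ext^i_G(A,V^\vee)\simeq\Tor_i^G(A,V)^*.
\]
In particular, if we put $\Theta_i(\pi)=\Tor_i^{G_n}(\omega_{n,m},\pi^\vee)$, then
\begin{equation}\label{E:dual}
 \Theta_0(\pi)=\Theta_{n,m}(\pi),\qquad
 \Ext^i_{G_n}(\omega_{n,m},\pi)_{sm}\simeq\Theta_i(\pi)^\vee .
\end{equation}

\subsection{Zeta integrals}

Let $\sigma$ be a representation of $G_n$ which is irreducible, or parabolically induced from an irreducible one. We use the following facts from \cite[Thm. 3.3, Prop. 3.5, Cor. 3.6, Prop. 5.11]{GJ}.
\begin{itemize}
\item[(L1)] For $\Phi\in\cS(M_{n,n})$ and matrix coefficients $f$ of $\sigma$, the integrals $\int_{G_n}\Phi(g)f(g)\nu(g)^{s+(n-1)/2}dg$ converge absolutely for $\operatorname{Re}s\gg0$ and span $L(s,\sigma)\C[q^{s},q^{-s}]$. Here $L(s,\sigma)^{-1}$ is a polynomial in $q^{-s}$.
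\item[(L2)] $L(s,\sigma_1\times\sigma_2)=L(s,\sigma_1)L(s,\sigma_2)$.
\item[(L3)] $L(s,\chi\circ\det)=\prod_{i=0}^{n-1}L(s+\frac{n-1}2-i,\chi)$ for a character $\chi$ of $F^\times$, and $L(s,\chi)$ has a pole at $s=e$ exactly when $\chi=|\cdot|^{-e}$.
\item[(L4)] If $\sigma$ is irreducible and $L(s,\sigma)$ has a pole at $s=e$, then the character $|\cdot|^{-e}$ of $G_1$ occurs in the cuspidal support of $\sigma$.
\end{itemize}
The last fact is needed only in Section \ref{S:III}.

For an arbitrary representation $V$ of $G_n$, $v\in V$ and $\Phi\in\cS(M_{n,n})$, define the formal Laurent series
\[
 Z(\Phi,v)=\int_{G_n}\Phi(g)\,g^{-1}v\;t^{\deg g}\,dg\ \in V((t)).
\]
On the support of $\Phi$ in $G_n$, the function $\deg$ is bounded below and has compact fibres, so no convergence question arises.

\begin{Def}
We call $V$ \emph{pole-free} if there is $Q\in\C[t]$ with $Q(1)\neq0$ such that $Q(t)Z(\Phi,v)$ is a Laurent polynomial for all $\Phi$ and $v$.
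\end{Def}

Subrepresentations of a pole-free representation are pole-free.

\begin{Lem}\label{L:dictionary}
Let $\sigma$ be as above and let $e\in\mathbb R$. If $L(s,\sigma)$ is holomorphic at $s=e-\frac{n-1}{2}$, then $V=\sigma^\vee\otimes\nu^{-e}$ is pole-free.
\end{Lem}

\begin{proof}
Define $Q$ by $Q(q^{-s})=L(s+e-\frac{n-1}2,\sigma)^{-1}$. For $u\in\sigma$ we have
\[
 \langle u,Z(\Phi,v)\rangle=\int_{G_n}\Phi(g)\langle\sigma(g)u,v\rangle\,\nu(g)^e\,t^{\deg g}\,dg,
\]
and by (L1) its product with $Q(t)$ is a Laurent polynomial. Finitely many $u$ suffice to test this property. Indeed, if $\Phi$ is right invariant under a compact open subgroup $K$, then all coefficients of $Z(\Phi,v)$ lie in the finite dimensional space $V^K$.
\end{proof}

\section{The Weil representation}\label{S:Weil}

Given an irreducible representation $\pi$ of $G_n$, put $V_\pi=\pi^\vee\otimes\nu^{-m/2}$. For a locally closed $G_n\times H_m$-stable subset $\mathcal Y\subset M_{n,m}$, put
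\[
 T_i(\mathcal Y)=\Tor^{G_n}_i(\cS(\mathcal Y),V_\pi),
\]
with $H_m$ acting through $(h\varphi)(X)=\nu(h)^{n/2}\varphi(Xh)$. Thus $\Theta_i(\pi)=T_i(M_{n,m})$.

\subsection{Fourier transformation}

We recall a standard symmetry, used for the same purpose in \cite{FSX,CLLTZ}. Put $g^c={}^tg^{-1}$ and $\sigma^c(g)=\sigma(g^c)$, so that $(\sigma_1\times\sigma_2)^c\simeq\sigma_2^c\times\sigma_1^c$. The matrix coefficients of $\pi^c$ and of $\pi^\vee$ differ by transposition of the variable, so $L(s,\pi^c)=L(s,\pi^\vee)$.

A change of variables shows that the map sending $\varphi$ to $X\mapsto\widehat\varphi({}^tX)$ intertwines $\omega_{n,m}(g,h)$ with $\omega_{n,m}(g^c,h^c)$. It therefore induces isomorphisms
\begin{equation}\label{E:Fourier}
 \Theta_i(\pi)\simeq\Theta_i(\pi^c)^c .
\end{equation}

\subsection{The rank filtration}

This subsection is a form of the computations in \cite{Min,APS}. Let $\Omega_k\subset M_{n,m}$ be the set of matrices of rank $k$. Put $j=n-k$ and
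\[
 S_k=\left\{\begin{pmatrix}I_k&b\\0&y\end{pmatrix}: y\in G_j,\ b\in M_{k,j}\right\}=G_j\ltimes N_k .
\]
The Grassmannian $\Gr_k$ of $k$-planes in $F^m$ is a finite disjoint union of compact open subsets of its affine charts. We may therefore choose $E_W\in M_{k,m}$ with row space $W$, continuously in $W\in\Gr_k$. This gives a $G_n$-equivariant homeomorphism
\begin{equation}\label{E:stratum}
 G_n/S_k\times\Gr_k\simeq\Omega_k,\qquad (gS_k,W)\longmapsto g\begin{pmatrix}E_W\\0\end{pmatrix}.
\end{equation}

For a representation $V$ of $G_n$, let $V^{[k]}$ be the representation $V_{N_k}\otimes\nu^k$ of $G_j$, where $V_{N_k}$ is the unnormalized space of coinvariants. Shapiro's lemma takes the following form.

\begin{Lem}\label{L:Shapiro}
We have $\Tor_i^{G_n}(\cS(G_n/S_k),V)\simeq\Tor_i^{G_j}(\C,V^{[k]})$, naturally in $V$.
\end{Lem}

\begin{proof}
Integration over $S_k$ against a left Haar measure identifies $\cS(G_n/S_k)$ with the quotient of $\cS(G_n)$ by the span of the functions $f(\,\cdot\,s)-\nu(s)^{-k}f$, $s\in S_k$. Under \eqref{E:regular}, right translation by $s$ becomes the action of $s$ on $V$. This proves the case $i=0$. The general case follows by resolving $V$, since $V\mapsto V^{[k]}$ is exact and takes $\cS(G_n)$ to a direct sum of copies of $\cS(G_j)$.
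\end{proof}

\begin{Lem}\label{L:open}
Let $n\leq m$. Then $T_i(\Omega_n)=0$ for $i>0$, and $T_0(\Omega_n)\simeq\one_r\times\pi^\vee$.
\end{Lem}

\begin{proof}
By \eqref{E:stratum}, $\cS(\Omega_n)\simeq\cS(G_n)\otimes\cS(\Gr_n)$. This gives the vanishing. By \eqref{E:regular}, it also shows that for any $V$ the average
\begin{equation}\label{E:average}
 \xi^\natural(X)=\int_{G_n}g^{-1}\xi(gX)\,dg\qquad(\xi\in\cS(\Omega_n)\otimes V)
\end{equation}
identifies $(\cS(\Omega_n)\otimes V)_{G_n}$ with the space of locally constant $G_n$-equivariant maps $\Omega_n\to V$.

Take $V=V_\pi$ and put $f(h)=\nu(h)^{n/2}\xi^\natural\big((0\,|\,I_n)h\big)$. Left translation by $\left(\begin{smallmatrix}a&*\\0&d\end{smallmatrix}\right)$, with $a\in H_r$ and $d\in H_n$, multiplies $f$ by $\nu(a)^{n/2}\nu(d)^{-r/2}\pi^\vee(d)$. This is the transformation law defining $\one_r\times\pi^\vee$.
\end{proof}

\subsection{An inclusion--exclusion identity}

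The next identity is classical in the theory of Hecke series; compare \cite{Tam}. For $l\geq0$ let $\Lambda_l=M_{n,l}(\cO)$, and let $U_l\subset\Lambda_l$ consist of the matrices whose columns generate $\cO^n$.

A matrix in $\Lambda_l$ lies outside $U_l$ exactly when its columns all lie in one of the finitely many maximal sublattices of $\cO^n$. Any intersection of these sublattices has the form $g\cO^n$, and the matrices with columns in $g\cO^n$ form the set $g\Lambda_l$. By inclusion--exclusion, there are finitely many signs $\epsilon_i$ and elements $g_i\in G_n$, \emph{independent of $l$}, such that
\begin{equation}\label{E:incl}
 1_{U_l}=\sum_i\epsilon_i\,1_{g_i\Lambda_l}.
\end{equation}
Put $p(t)=\sum_i\epsilon_it^{\deg g_i}$. Integrating \eqref{E:incl} gives $p(q^{-l})=\vol(U_l)$. Hence
\begin{equation}\label{E:roots}
 p(q^{-l})=0\quad(0\leq l<n),\qquad p(q^{-n})\neq0 .
\end{equation}

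\section{Proof of the main theorem I}\label{S:I}

\subsection{Vanishing on the boundary}

The first lemma is an instance of the familiar principle that Jacquet modules produce poles of zeta integrals; compare \cite{CPS}.

\begin{Lem}\label{L:heredity}
If $V$ is a pole-free representation of $G_n$ and $0\leq k<n$, then $V^{[k]}$ is a pole-free representation of $G_{n-k}$.
\end{Lem}

\begin{proof}
Put $j=n-k$, and let $v\in V$ and $\phi\in\cS(M_{j,j})$. On the open set of matrices whose upper left $k\times k$ block is invertible, use the coordinates
\[
 g=\begin{pmatrix}a&0\\b'&I_j\end{pmatrix}\begin{pmatrix}I_k&b\\0&y\end{pmatrix},\qquad
 (a,b,b',y)\in G_k\times M_{k,j}\times M_{j,k}\times M_{j,j}.
\]
For invertible $y$, the measure $dg$ is a constant multiple of $\nu(y)^{-k}\,da\,db\,db'\,dy$, where $da$ and $dy$ are the Haar measures of $G_k$ and $G_j$.

Let $C$ be a compact open neighbourhood of $(a,b,b')=(I_k,0,0)$ on which $\deg a=0$ and the first factor of $g$ fixes $v$. Put $\Phi(g)=1_C(a,b,b')\phi(y)$, extended by zero to $M_{n,n}$. For invertible $g$ in the support of $\Phi$, the image of $g^{-1}v$ in $V_{N_k}$ is $y^{-1}\bar v$, where $\bar v$ is the image of $v$. So the image of $Z(\Phi,v)$ is a non-zero multiple of
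\[
 \int_{G_j}\phi(y)\,\nu(y)^{-k}y^{-1}\bar v\;t^{\deg y}\,dy .
\]
This is the series $Z(\phi,\bar v)$ for $V^{[k]}$. The polynomial $Q$ of $V$ therefore works for $V^{[k]}$.
\end{proof}

The next proof applies the argument of Wigner's lemma \cite[I.4]{BW} to the distribution $\psi(\tr g)$. The observation that this distribution yields elements of the Bernstein centre and represents the gamma factor is due to earlier authors; see \cite{BK,JL}. We verify the little that we need.

\begin{Lem}\label{L:Wigner}
If $n\geq1$ and $V$ is a pole-free representation of $G_n$, then $\Tor_i^{G_n}(\C,V)=0$ for all $i\geq0$.
\end{Lem}

\begin{proof}
For a compact open subgroup $K\subset G_n$ with probability measure $d\kappa$, put
\[
 \Phi_K(x)=\int_K\psi(\tr\kappa x)\,d\kappa=\frac{\widehat{1_K}(x)}{\vol(K)} .
\]
This is a Schwartz function. For any representation and any $K$-fixed vector $v$ in it, put $\Gamma v=Z(\Phi_K,v)$. This does not depend on $K$: for $K'\subset K$, substituting $g\mapsto\kappa g$ and averaging over $\kappa\in K$ turns $\Phi_{K'}$ into $\Phi_K$. Also $\Gamma$ commutes with $G_n$, because $\Phi_{aKa^{-1}}(x)=\Phi_K(a^{-1}xa)$. Each coefficient of $\Gamma$ is thus an endomorphism of the identity functor on representations of $G_n$.

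We compute the series $\gamma(t)$ by which $\Gamma$ acts on $\C$, taking $K=\GL_n(\cO)=U_n$. Write $\Lambda=\Lambda_n$. Translating $1_\Lambda$ by $g$ on either side multiplies $Z(1_\Lambda,1)$ by $t^{\deg g}$, so \eqref{E:incl} gives $1=p(t)Z(1_\Lambda,1)$. Since $\widehat{1_{g\Lambda}}=\nu(g)^n1_{\Lambda g^{-1}}$, the Fourier transform of \eqref{E:incl} gives
\[
 \gamma(t)=\frac{p(q^{-n}t^{-1})}{p(q^{-n})\,p(t)} .
\]
By \eqref{E:roots}, $\gamma$ has a pole at $t=1$.

Let $Q$ be as in the definition of pole-free for $V$, and write
\[
 Q(t)\Gamma=\sum_d w_d\,t^d,\qquad Q(t)\gamma(t)=\sum_d c_d\,t^d .
\]
As $Q\gamma$ still has a pole at $1$, we have $c_d\neq0$ for arbitrarily large $d$. For any representation $R$, the endomorphism $w_d$ acts on the trivial quotient $R_{G_n}$ by $c_d$. Applying this to the terms of a resolution, we see that $w_d$ induces multiplication by $c_d$ on $\Tor_i^{G_n}(\C,V')$ for every $V'$.

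Now let $V'\subset V$ be finitely generated. Since $V$ is pole-free, $w_d$ kills the generators of $V'$, and hence $V'$, for all large $d$. Therefore $\Tor_i^{G_n}(\C,V')=0$. Passing to the limit over $V'$ proves the lemma.
\end{proof}

In the following proposition, the auxiliary space $B$ is a point in all applications before Section \ref{S:III}.

\begin{Prop}\label{P:boundary}
Let $V$ be a pole-free representation of $G_n$, and let $B$ be an $\ell$-space with trivial action. Let $\mathcal Y$ be a locally closed $G_n$-stable subset of $\{X\in M_{n,m}:\rank X<n\}\times B$. Then
\[
 \Tor_i^{G_n}(\cS(\mathcal Y),V)=0\qquad\text{for all }i\geq0 .
\]
\end{Prop}

\begin{proof}
Filtering by rank, we may assume $\mathcal Y\subset\Omega_k\times B$ with $k<n$. By \eqref{E:stratum}, $\cS(\mathcal Y)$ is then a direct sum of copies of $\cS(G_n/S_k)$. By Lemmas \ref{L:Shapiro}, \ref{L:heredity} and \ref{L:Wigner},
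\[
 \Tor_i^{G_n}(\cS(G_n/S_k),V)\simeq\Tor_i^{G_{n-k}}(\C,V^{[k]})=0.\qedhere
\]
\end{proof}

\subsection{Ext-vanishing and the big theta lift}\label{SS:lift}

Let $n\leq m$, and suppose that $L(s,\pi)$ is holomorphic at $s_0=\frac m2-\frac{n-1}2$. Then $V_\pi$ is pole-free by Lemma \ref{L:dictionary}, so $T_i(M_{n,m}\setminus\Omega_n)=0$ for all $i$. By the long exact sequence, the inclusion $\cS(\Omega_n)\subset\cS(M_{n,m})$ induces isomorphisms
\begin{equation}\label{E:openiso}
 T_i(\Omega_n)\simeq\Theta_i(\pi)\qquad(i\geq0).
\end{equation}
Lemma \ref{L:open} now gives $\Theta_i(\pi)=0$ for $i>0$, and $\Theta_0(\pi)\simeq\one_r\times\pi^\vee$.

If $L(s,\pi^\vee)$ is holomorphic at $s_0$, the same applies to $\pi^c$. Then \eqref{E:Fourier} gives $\Theta_i(\pi)=0$ for $i>0$, and $\Theta_0(\pi)\simeq\pi^\vee\times\one_r$. In view of \eqref{E:dual}, this proves Theorem \ref{T:I} except for its last sentence.

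\subsection{Irreducibility}

The last assertion is also a case of the irreducibility criterion of \cite{BLM}; see also \cite[\S5.1]{LM}. We prove it directly. The idea of producing operators from functions of the product $YX$ is in the spirit of \cite{Howe,Li}.

Suppose that both L-functions are holomorphic at $s_0$. Write $V=V_\pi$ and $\Theta=\Theta_{n,m}(\pi)$, and let $[\xi]\in\Theta$ denote the class of $\xi\in\cS(M_{n,m})\otimes V$. Let $\Omega'\subset M_{m,n}$ be the set of matrices of rank $n$. By \eqref{E:openiso} for $\pi$ and for $\pi^c$,
\begin{equation}\label{E:twospans}
 \Theta=\{[\xi]:\xi\in\cS(\Omega_n)\otimes V\}=\{[\widehat\beta\,]:\beta\in\cS(\Omega')\otimes V\}.
\end{equation}

Let $\Theta'\subset\Theta$ be a non-zero subrepresentation. Choose $\beta\in\cS(\Omega')\otimes V$ with $0\neq[\widehat\beta\,]\in\Theta'$. For $f\in\cS(M_{m,m})$, put
\[
 Af(X)=\int_{M_{m,m}}f(x)\,\widehat\beta(Xx)\,dx=\int_{\Omega'}\widehat f(YX)\,\beta(Y)\,dY .
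\]
The second expression shows that $Af\in\cS(M_{n,m})\otimes V$, since $Y$ ranges over a compact set of injective matrices. The first shows that $f\mapsto[Af]$ is an $H_m$-map
\begin{equation}\label{E:A}
 \cS(M_{m,m})\otimes\nu^{n/2-m}\longrightarrow\Theta ,
\end{equation}
where $H_m$ acts on $M_{m,m}$ on the left. It also shows that this map sends $\cS(H_m)$ into $\Theta'$, because for $f\in\cS(H_m)$ the function $Af$ is a linear combination of $H_m$-translates of $\widehat\beta$.

\begin{Lem}
The map \eqref{E:A} is surjective.
\end{Lem}

\begin{proof}
The action of $G_n$ on $\widehat\beta$ corresponds to $(g\cdot\beta)(Y)=\nu(g)^mg\beta(Yg)$. Since $[\widehat\beta\,]\neq0$, the class of $\beta$ in the coinvariants for this action is non-zero. By the transposed form of \eqref{E:average}, the average
\[
 \beta^\natural(Y)=\int_{G_n}\nu(g)^{-m}g^{-1}\beta(Yg^{-1})\,dg
\]
is not identically zero. Choose $\lambda\in\cS(\Omega')$ with $v=\int\lambda(Y)\beta^\natural(Y)\,dY\neq0$.

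Let $\alpha\in\cS(\Omega_n)$. The map $(Y,X)\mapsto YX$ makes $\Omega'\times\Omega_n$ a principal $G_n$-bundle over the set of $m\times m$ matrices of rank $n$. That set is open in the closed set of matrices of rank at most $n$. Hence there is $f\in\cS(M_{m,m})$ with
\[
 \widehat f(YX)=\int_{G_n}\lambda(Yg)\,\alpha(g^{-1}X)\,dg\qquad(Y\in\Omega',\ X\in M_{n,m}).
\]
Then $Af=\int_{G_n}g\alpha\otimes u(g)\,dg$, where $u(g)=\int\lambda(Yg)\beta(Y)\,dY$ is locally constant and compactly supported. Therefore
\[
 [Af]=\Big[\alpha\otimes\int_{G_n}g^{-1}u(g)\,dg\Big]=[\alpha\otimes v].
\]
Since $v$ generates the irreducible representation $V$, these classes span $\Theta$ by \eqref{E:twospans}.
\end{proof}

It follows that $\Theta/\Theta'$ is a quotient of $\cS(M_{m,m}\setminus H_m)\otimes\nu^{n/2-m}$. If $\Theta'\neq\Theta$, we obtain a non-zero $H_m$-invariant pairing between $\cS(M_{m,m}\setminus H_m)$ and
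\[
 R=(\Theta/\Theta')^\vee\otimes\nu^{n/2-m}\ \subset\ \Theta^\vee\otimes\nu^{n/2-m}.
\]
By (L2) and (L3), $L(s,\Theta)=L(s,\one_r)L(s,\pi^\vee)$ is holomorphic at $s_0=(m-\frac n2)-\frac{m-1}2$. So $R$ is a pole-free representation of $H_m$, by Lemma \ref{L:dictionary}. Proposition \ref{P:boundary}, applied to $H_m$ acting on $M_{m,m}$, says that no such pairing exists. Hence $\Theta'=\Theta$, and Theorem \ref{T:I} is proved. \qed

\section{Proof of the main theorem II}\label{S:II}

In this section $\pi=\eta$ is a character and $V=V_\eta$.

\subsection{The contribution of each rank}

The trivial representation of $\mathrm{SL}_j(F)$ has no higher homology \cite{CW}. So for $j\geq1$ and a representation $R$ of $F^\times$, the group $\Tor_i^{G_j}(\C,R\circ\det)$ equals $\Tor_i^{F^\times}(\C,R)$. It is the cokernel of $\varpi-1$ on $R^{\cO^\times}$ for $i=0$, the kernel for $i=1$, and zero for $i\geq2$.

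\begin{Lem}\label{L:pieces}
Let $0\leq k\leq m$ and $k<n$. If $\eta=\nu^{k-m/2}$, then $T_0(\Omega_k)\simeq T_1(\Omega_k)\simeq D_k$ and $T_i(\Omega_k)=0$ for $i\geq2$. For any other $\eta$, all $T_i(\Omega_k)$ vanish.
\end{Lem}

\begin{proof}
By \eqref{E:stratum} and Lemma \ref{L:Shapiro},
\[
 T_i(\Omega_k)\simeq\cS(\Gr_k)\otimes\Tor_i^{G_{n-k}}(\C,\eta^{-1}\nu^{k-m/2})
\]
as vector spaces. This gives the vanishing statements.

Let $\eta=\nu^{k-m/2}$, so that $V=\nu^{-k}$. The integral $\int_{M_{n,k}}\varphi(xE)\,dx$ identifies $T_0(\Omega_k)$ with the locally constant functions $f$ of a rank $k$ matrix $E\in M_{k,m}$ that satisfy $f(aE)=\nu(a)^{-n}f(E)$ for $a\in G_k$. Evaluating at $(0\,|\,I_k)h$, as in Lemma \ref{L:open}, gives $T_0(\Omega_k)\simeq D_k$.

Finally let $\widetilde V=V\otimes\C[t,t^{-1}]$, with $g$ acting on the second factor by $t^{\deg g}$. By the same computation, $\Tor_i^{G_n}(\cS(\Omega_k),\widetilde V)$ vanishes for $i>0$, and $t$ acts on it trivially for $i=0$. The long exact sequence of
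\[
 0\longrightarrow\widetilde V\xrightarrow{\ t-1\ }\widetilde V\longrightarrow V\longrightarrow0
\]
then gives $T_1(\Omega_k)\simeq T_0(\Omega_k)$ as representations of $H_m$.
\end{proof}

\subsection{Assembling the pieces}

Attach to $\nu_l^x$ the segment of $l$ consecutive numbers centred at $x$. Two segments are linked if their union is a segment and neither contains the other. By \cite[Thm. 4.2, Prop. 4.6]{Zel}, a product of two such characters is irreducible if their segments are not linked. Otherwise it has length two and a unique irreducible subrepresentation. The segments of $D_k$ are
\[
 \Big[\tfrac{1-r}2,\ \tfrac{r-1}2+n-k\Big]\qquad\text{and}\qquad\Big[\tfrac{r+1}2-k,\ \tfrac{r-1}2\Big].
\]

If $n>m$, these segments are not linked, and Lemma \ref{L:pieces} applies to every rank. At most one rank contributes, so \eqref{E:dual} gives part (2) of Theorem \ref{T:II}.

Now let $n\leq m$. By (L3), $L(s,\eta)$ has a pole at $s_0$ exactly when $\eta=\nu^{k-m/2}$ with $0\leq k\leq n-1$. For $L(s,\eta^\vee)$ the corresponding range is $r+1\leq k\leq m$. Assume that both conditions hold. The segments of $D_k$ are then linked. The representation $I=T_0(\Omega_n)\simeq\one_r\times\eta^{-1}$ is irreducible, since the segment of $\eta^{-1}$ contains that of $\one_r$. Lemmas \ref{L:open} and \ref{L:pieces} give $\Theta_i(\eta)=0$ for $i\geq2$, and an exact sequence
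\[
 0\longrightarrow\Theta_1(\eta)\longrightarrow D_k\longrightarrow I\xrightarrow{\ \iota\ }\Theta_0(\eta)\longrightarrow D_k\longrightarrow0 .
\]

The function $1_{U_m}\in\cS(\Omega_n)$ has non-zero class in $I$, since its average \eqref{E:average} is positive on $U_m$. On the other hand, in $\Theta_0(\eta)$ we have $[1_{g\Lambda_m}]=\nu(g)^k[1_{\Lambda_m}]$. Hence \eqref{E:incl} and \eqref{E:roots} give
\[
 \iota[1_{U_m}]=p(q^{-k})\,[1_{\Lambda_m}]=0 .
\]
As $I$ is irreducible, $\iota=0$. So $\Theta_0(\eta)\simeq D_k$, and $\Theta_1(\eta)$ is the unique irreducible subrepresentation of $D_k$. Part (1) now follows from \eqref{E:dual}. \qed

\section{Proof of the main theorem III}\label{S:III}

If $m\leq2n-2$, Theorem \ref{T:II} provides a non-zero $\Ext^1$: take $k=n-1$ when $n\leq m$, and $k=0$ when $n>m$. So $\omega_{n,m}$ is not projective. From now on assume $m\geq2n-1$.

\subsection{Ext-vanishing}

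\begin{Prop}\label{P:stable}
We have $\Ext^i_{G_n}(\omega_{n,m},\pi)=0$ for every irreducible $\pi$ and every $i>0$.
\end{Prop}

\begin{proof}
The list $-s_0,-s_0+1,\dots,s_0$ has $m-n+2>n$ terms. So it contains some $e$ such that $|\cdot|^e$ is not in the cuspidal support of $\pi$. Divide the Zelevinsky segments of $\pi$ into those contained in $\{|\cdot|^{e+1},|\cdot|^{e+2},\dots\}$ and the others. No segment of one family is linked to a segment of the other, so $\pi$ is the product of the two corresponding irreducible representations \cite[Thm. 6.1, Prop. 8.5]{Zel}.

We can thus write $\pi\simeq\pi_1\times\pi_2$, with $\pi_l$ an irreducible representation of $G_{n_l}$, so that $|\cdot|^{s_0}$ is not in the support of $\pi_1$ and $|\cdot|^{-s_0}$ is not in that of $\pi_2$. By (L4), $L(s,\pi_1^c)=L(s,\pi_1^\vee)$ and $L(s,\pi_2)$ are holomorphic at $s_0$. If $n_1$ or $n_2$ is zero, Section \ref{SS:lift} applies. Otherwise Lemma \ref{L:dictionary} shows that
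\[
 V_1=(\pi_1^c)^\vee\otimes\nu^{-(m-n_2)/2}\qquad\text{and}\qquad V_2=\pi_2^\vee\otimes\nu^{-(m-n_1)/2}
\]
are pole-free.

We use the usual model for the Jacquet module of $\omega_{n,m}$, as in \cite{Min}. Divide $X\in M_{n,m}$ into its first $n_1$ rows $X_1$ and its last $n_2$ rows $X_2$. Take the Fourier transform in $X_1$ with kernel $\psi(\tr X_1{}^tY)$. The element $\left(\begin{smallmatrix}I&x\\0&I\end{smallmatrix}\right)$ then acts by multiplication by $\psi(\tr xX_2{}^tY)$. So the normalized Jacquet module is $\cS(C)$, where
\[
 C=\{(Y,X_2)\in M_{n_1,m}\times M_{n_2,m}:X_2{}^tY=0\},
\]
and $(g_1,g_2)$ sends $\varphi$ to $\nu(g_1)^{(m-n_2)/2}\nu(g_2)^{-(m-n_1)/2}\varphi({}^tg_1Y,g_2^{-1}X_2)$. Apply Frobenius reciprocity and replace $g_1$ by $g_1^c$. We get
\[
 \Ext^i_{G_n}(\omega_{n,m},\pi)\simeq\Tor_i^{G_{n_1}\times G_{n_2}}(\cS(C),V_1\boxtimes V_2)^*,
\]
where both groups now act on $C$ by left multiplication.

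Divide $C$ into three pieces.
\begin{itemize}
\item Where $\rank Y<n_1$, Proposition \ref{P:boundary} shows that all $\Tor$ groups over $G_{n_1}$ with $V_1$ vanish.
\item Where $\rank Y=n_1$ and $\rank X_2<n_2$, the same holds over $G_{n_2}$ with $V_2$.
\item The remaining open piece is, by \eqref{E:stratum}, the product of $G_{n_1}\times G_{n_2}$ and a space with trivial action.
\end{itemize}
The first two pieces contribute nothing, by the Hochschild--Serre spectral sequence. The third contributes only in degree zero.
\end{proof}

\subsection{Finite generation}

For $l\geq1$ let $K_l=I_m+\varpi^lM_{m,m}(\cO)\subset H_m$. The following is a lattice argument of the kind used in \cite{Howe}.

\begin{Lem}
The representation $\omega_{n,m}^{K_l}$ of $G_n$ is finitely generated.
\end{Lem}

\begin{proof}
The functions $1_{X+g\Lambda_m}$ span $\cS(M_{n,m})$. The group $K_l$ permutes the cosets of $g\Lambda_m$, so the $K_l$-average of such a function is a multiple of the characteristic function of
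\[
 (X+g\Lambda_m)K_l=X+g'\Lambda_m,\qquad\text{where }g'\cO^n=g\cO^n+\varpi^lX\cO^m .
\]
Since $X\in\varpi^{-l}g'\Lambda_m$, this set is the translate by $g'$ of one of the finitely many cosets in $\varpi^{-l}\Lambda_m/\Lambda_m$.
\end{proof}

By \cite[Thm. A.1]{CS}, a finitely generated representation of $G_n$ is projective if its higher Ext groups with all irreducible representations vanish. Each $\omega_{n,m}^{K_l}$ is a direct summand of $\omega_{n,m}$, so it is projective by Proposition \ref{P:stable}. Finally, $\omega_{n,m}$ is the direct sum of $\omega_{n,m}^{K_1}$ and of complements to $\omega_{n,m}^{K_l}$ in $\omega_{n,m}^{K_{l+1}}$ for $l\geq1$. It is therefore projective, and Theorem \ref{T:III} is proved. \qed

\end{document}
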